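\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\DI}{\mathbf{DI}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}

\title[A zero-one law for interval exchanges]{A zero-one law for Dirichlet's theorem for interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
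The $n$-th iterate of a typical exchange of $d$ intervals exchanges $(d-1)n+1$ intervals, so one of these is shorter than $1/((d-1)n)$. For $d=2$ this is Dirichlet's theorem. For every irreducible permutation we give a series criterion that decides which improvements of this bound hold almost surely. The series has a logarithmic factor whose exponent we compute. It depends on the connected component of the associated stratum of translation surfaces, and not only on the stratum. The proof rests on a description of the surfaces of maximal systole in the supremum norm, on a sharp estimate for the Masur--Veech measure of the nearly maximal ones, and on a disjointness property of these sets under the Teichm\"uller flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $d\ge2$, let $\pi$ be an irreducible permutation of $\{1,\dots,d\}$, and let $\lambda\in\R_{>0}^d$ satisfy $\sum_i\lambda_i=1$. The interval exchange transformation $T=T_{\pi,\lambda}$ cuts $[0,1)$ at the points $\beta_j=\lambda_1+\dots+\lambda_j$, $1\le j\le d-1$, and rearranges the pieces according to $\pi$. We write $\Leb$ for normalized Lebesgue measure on the simplex of length vectors. For almost every $\lambda$ the points of
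\[
P_n:=\{T^{-k}\beta_j:\ 1\le j\le d-1,\ 0\le k<n\}
\]
are distinct and lie in $(0,1)$ for every $n$. This is Keane's condition \cite{Ke}. Let $\e_n(T)$ be the length of the shortest of the $(d-1)n+1$ intervals into which $P_n$ divides $[0,1)$. The pigeonhole principle gives
\begin{equation}\label{eq:dirichlet}
\e_n(T)<\frac1{(d-1)n}\qquad\text{for all }n\ge1 .
\end{equation}
When $d=2$ the map $T$ is a rotation by some $\alpha$, and $\e_n(T)=\min_{1\le q\le n}\operatorname{dist}(q\alpha,\Z)$. In that case \eqref{eq:dirichlet} is Dirichlet's approximation theorem.

We ask by how much \eqref{eq:dirichlet} can be improved for a typical $T$. Given $\psi:\N\to(0,\infty)$, call $T$ \emph{$\psi$-Dirichlet} if $\e_n(T)<\psi(n)$ for all large $n$. Let $\DI_\pi(\psi)$ be the set of $\lambda$ for which $T_{\pi,\lambda}$ is $\psi$-Dirichlet.

The answer involves the translation surfaces that suspend $T$. They lie in a connected component $\cH$ of a stratum $\cH(k_1,\dots,k_s)$, and $\cH$ depends only on $\pi$. Here $k_i\ge0$ are the orders of the singularities, order $0$ meaning a marked point, and the genus $g$ satisfies
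\[
k_1+\dots+k_s=2g-2,\qquad d=2g+s-1 .
\]
The \emph{type} of $\cH$ is the component obtained by forgetting the marked points. In the notation of Kontsevich and Zorich \cite{KZ}, set
\begin{equation}\label{eq:exponents}
\kappa:=d+g-2,\qquad
\nu:=\begin{cases}
g&\text{if }s=1,\\
0&\text{if $\cH$ has type }\cH^{\rm hyp}(g-1,g-1),\ g\ge2,\\
g-3&\text{if $\cH$ has type }\cH^{\rm even}(2,\dots,2),\ g\ge4,\\
\sum_{i=1}^s\lfloor k_i/2\rfloor&\text{in all other cases.}
\end{cases}
\end{equation}

\begin{Thm}\label{thm:main}
Let $\pi$ be an irreducible permutation of $d\ge2$ letters and let $\psi:\N\to(0,\infty)$ be non-increasing. Put
\[
F_\psi(n):=\max\{0,\,1-(d-1)n\psi(n)\}.
\]
Then
\[
\Leb(\DI_\pi(\psi))=\begin{cases}
0&\text{if }\ \sum_n n^{-1}F_\psi(n)^{\kappa}\log^{\nu}\!\big(2/F_\psi(n)\big)=\infty,\\[3pt]
1&\text{if }\ \sum_n n^{-1}F_\psi(n)^{\kappa}\log^{\nu}\!\big(2/F_\psi(n)\big)<\infty,
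\end{cases}
\]
where the terms with $F_\psi(n)=0$ are omitted.
\end{Thm}

No regularity of $n\mapsto n\psi(n)$ is assumed. Taking $F_\psi(n)=(\log n)^{-a}$ for large $n$ gives a logarithm law.

\begin{Cor}
For almost every $\lambda$,
\[
\limsup_{n\to\infty}\frac{-\log\big(1-(d-1)n\,\e_n(T_{\pi,\lambda})\big)}{\log\log n}=\frac1{d+g-2}.
\]
\end{Cor}

For the order-reversing permutation, $(\kappa,\nu)$ equals $(\frac{3d-4}2,\frac d2)$ if $d$ is even and $(\frac{3d-5}2,0)$ if $d$ is odd. The criterion can also tell apart components of a single stratum. For $\cH(2,2)$ we have $d=7$ and $\kappa=8$, with $\nu=0$ on the hyperelliptic component and $\nu=2$ on the odd one. So if
\[
F_\psi(n)=(\log n)^{-1/8}(\log\log n)^{-1/4}\qquad\text{for large }n,
\]
then almost every exchange belonging to the first component is $\psi$-Dirichlet, and almost no exchange belonging to the second is.

We now discuss earlier work. For $d=2$ we have $\kappa=\nu=1$, and the series is the one found by Kleinbock and Wadleigh \cite{KW} by means of continued fractions. Their law was extended to systems of linear forms by Kleinbock, Str\"ombergsson and Yu \cite{KSY} and by Str\"ombergsson and Yu \cite{SY}. There are versions over the Gaussian and Eisenstein integers, due to Pfitscher, Rao, Yu and Zhang \cite{PRYZ}, and for certain fractal measures, due to Zhang \cite{Zh}. All of these concern flows on spaces of lattices.

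For interval exchanges, the size of $n\e_n(T)$ along subsequences is the subject of the criterion of Boshernitzan \cite{Bo} and Veech \cite{Ve87}: a minimal $T$ with $\limsup n\e_n(T)>0$ is uniquely ergodic. Ferenczi \cite{Fe} determined the possible values of this upper limit for $d=3$. Boshernitzan and Delecroix \cite{BD} call its reciprocal the Dirichlet constant of $T$, and remark that nothing appeared to be known about its spectrum for $d=4$. Small values of $n\e_n(T)$ are better understood. Marchese \cite{Ma} proved an analogue of Khintchine's theorem, and the Lagrange spectrum is studied in \cite{Fe,HMU,BD}. Theorem \ref{thm:main} is the counterpart of Marchese's theorem for uniform approximation. We know of no earlier series criterion for this problem for any $d\ge3$.

\subsection{Strategy of the proof}
Put $m:=d-1=\sum_i(k_i+1)$. We normalize the surfaces in $\cH$ to have area $m$, and let $\mu$ be the Masur--Veech probability measure on $\cH$. Let $\sys(X)$ be the least supremum norm of the holonomy of a saddle connection on $X$. Define
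\[
\Delta(X):=-\log\sys(X),\qquad K_r:=\{X\in\cH:\Delta(X)\le r\}.
\]
We will see that $\Delta\ge0$. Inequality \eqref{eq:dirichlet} is nearly sharp when the Teichm\"uller orbit of a suspension of $T$ comes close to the \emph{critical locus} $K_0$. Most of our work goes into the following estimate.

\begin{Thm}\label{thm:measure}
For every connected component $\cH$ of every stratum,
\[
\mu(K_r)\asymp r^{\kappa+1}\log^{\nu}(1/r)\qquad\text{as }r\to0^+ .
\]
\end{Thm}

This is the analogue of the estimate of \cite{KSY} for lattices, where the critical locus is given by the Minkowski--Haj\'os theorem. Here we show that $K_0$ consists of the square-tiled surfaces with $m$ squares, sheared along disjoint cylinders. (For the Euclidean norm, the maxima of the systole are described in \cite{BG}.) Near such a surface, $\mu(K_r)$ is governed by the intersection graph of the cylinders. The power of $r$ is determined by the independence number of this graph. The power of the logarithm is the dimension of the convex hull of its maximum independent sets. We optimize both in each component.

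To deduce Theorem \ref{thm:main} we need a Borel--Cantelli lemma for the sets $K_r$. Visits at distant times are decorrelated by the spectral gap of Avila, Gou\"ezel and Yoccoz \cite{AGY}. For nearby times we use a disjointness argument. Such arguments were introduced in \cite{SY}, and are formulated for targets of unequal radii in \cite{PRYZ}. In those papers the targets are replaced by subsets that cannot be visited twice in a short time. We keep the full targets and show that they cannot be visited three times.

\medskip
\noindent\textbf{Notation and conventions.}
On $\R^2$, $\|\cdot\|$ is the supremum norm, and on matrices it is the associated operator norm. The symbols $\ll$, $\asymp$ and $O(\cdot)$ have their usual meaning, with constants that may depend on $\cH$. We write
\[
a_t:=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_x:=\begin{pmatrix}1&x\\0&1\end{pmatrix}.
\]
Background on translation surfaces and suspensions can be found in \cite{Yo}.

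\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:geometry} describes the critical locus and solves the extremal problem that produces $\nu$. Theorem \ref{thm:measure} is proved in Section \ref{sec:measure}. Section \ref{sec:equi} contains the equidistribution estimate, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Geometry of numbers for translation surfaces}\label{sec:geometry}

Let $X\in\cH$, and let $\Sigma$ be its set of singularities, marked points included. The cone angle at $z\in\Sigma$ is $2\pi(k_z+1)$. We call $z$ a \emph{zero} if $k_z>0$. The function $\Delta$ is continuous, the sets $K_r$ are compact, and
\begin{equation}\label{eq:lip}
|\Delta(MX)-\Delta(X)|\le\log\max\{\|M\|,\|M^{-1}\|\},\qquad M\in\SL_2(\R).
\end{equation}

We measure lengths of paths with $\|\cdot\|$, and we use the following standard fact.
\begin{itemize}
\item[(G)] A path in $X$ is homotopic, with fixed endpoints, to a unique flat geodesic, and this geodesic is no longer than the path. A nonconstant geodesic with endpoints in $\Sigma$ is a concatenation of saddle connections.
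\end{itemize}
To see the assertion about length, note that in the universal cover a geodesic crosses each regular leaf of a directional foliation at most once. It therefore minimizes the total variation of every linear form, and $\|(x,y)\|=\frac12|x+y|+\frac12|x-y|$.

Let $\rho\le\sys(X)$. The \emph{tile} $Q_z(\rho)$ is the set of endpoints of straight segments of length less than $\rho/2$ issuing from $z\in\Sigma$. By (G), two distinct segments issuing from $\Sigma$ of total length less than $\rho$ have distinct endpoints. So the tiles are embedded and pairwise disjoint, and the endpoint of a segment of length exactly $\rho/2$ lies in no tile. The tile $Q_z(\rho)$ has $4(k_z+1)$ horizontal or vertical sides of length $\rho$, meeting at right angles, and its area is $(k_z+1)\rho^2$. Hence
\begin{equation}\label{eq:uncovered}
\operatorname{area}\Big(X\smallsetminus\bigcup_{z\in\Sigma}Q_z(\rho)\Big)=m(1-\rho^2).
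\end{equation}
In particular $\sys(X)\le1$, that is, $\Delta\ge0$.

\subsection{The critical locus}
By an \emph{origami} we mean a translation surface glued edge to edge from axis-parallel unit squares, whose vertex set is exactly $\Sigma$. An origami in $\cH$ has $m$ squares, so there are finitely many. Its \emph{cylinders} are its rows and its columns of squares. A \emph{system} is a set of cylinders no two of which share a square.

\begin{Prop}\label{prop:locus}
A surface $X\in\cH$ lies in $K_0$ if and only if it is obtained from an origami $O\in\cH$ by twisting along the core curves of a system, by amounts in $[-\frac12,\frac12]$.
\end{Prop}

\begin{proof}
The core curves of an origami run along sides of the tiles $Q_z(1)$. Twisting along them leaves these tiles embedded and disjoint, so every saddle connection still has length at least $1$.

Conversely, let $\sys(X)=1$. By \eqref{eq:uncovered} the closures of the tiles $Q_z(1)$ cover $X$. Near any point of a side, the tiles divide a small disc into half-discs and quadrants.

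Let $S$ be a top side of a tile. Directly above the right end of $S$ lies a bottom side $S'$, which is $S$ shifted to the right by some $t\in[0,1)$. Suppose that $t>0$. The right endpoint of $S$ is then interior to $S'$. So the remaining quadrant at that point is a corner of a tile, whose top side $S_1$ continues $S$. The right endpoint of $S'$ is interior to $S_1$, so a bottom side continues $S'$ in the same way. Repeating this, we obtain a closed horizontal geodesic along which the top sides and the bottom sides are offset by $t$. Call it a \emph{fault}, and define vertical faults similarly.

Every point of a horizontal fault is interior to a horizontal side. It therefore lies on no vertical fault, and the faults are pairwise disjoint. Twist along each fault by at most $\frac12$ so as to remove its offset. This gives a surface $O\in\cH$ in which the tiles meet side to side. Four corners meet at each corner point, and the four quarter squares there form a unit square with vertices in $\Sigma$. Thus $O$ is an origami, and the faults are core curves of disjoint cylinders of $O$.
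\end{proof}

\subsection{Extremal systems of cylinders}
Let $\Gamma(O)$ be the bipartite graph whose vertices are the cylinders of the origami $O$, with one edge for each square, joining its row to its column. The systems are the independent sets of $\Gamma(O)$. For a finite bipartite graph $\Gamma$, let $\alpha(\Gamma)$ be the largest size of an independent set. Let $D(\Gamma)$ be the dimension of the convex hull of the indicator vectors of the independent sets of that size. We write $\alpha(O)$ and $D(O)$ when $\Gamma=\Gamma(O)$.

Call a system \emph{extremal} if it has $g+s-1=d-g$ elements, and call an origami extremal if it has an extremal system. The bound in part (i) below is well known; see \cite{Na}.

\begin{Lem}\label{lem:systems}
Let $O\in\cH$ be an origami.
\begin{enumerate}
\item[(i)] Every system has at most $g+s-1$ elements. The core curves of an extremal system $I$ cut $O$ into pieces $Y_z$, $z\in\Sigma$. The piece $Y_z$ is a sphere with $k_z+2$ holes, and $z$ is its only singularity.
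\item[(ii)] Call $c\in I$ a \emph{loop at $z$} if $Y_z$ lies on both sides of the core of $c$. If $s\ge2$, there are at most $\lfloor k_z/2\rfloor$ loops at $z$.
\item[(iii)] $D(O)$ is at most the number of loops in any extremal system $I$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Cut $O$ along the cores of a system $I$. Each piece contains a singularity, so the number $v$ of pieces is at most $s$. The genus $g$ equals $|I|-v+1$ plus the sum of the genera of the pieces. Hence $|I|\le g+s-1$, with equality only if $v=s$ and all pieces are planar. The number of holes is then given by the Gauss--Bonnet formula.

(ii) A core curve has nonzero holonomy, so it does not separate $O$. If $s\ge2$, at least two boundary circles of $Y_z$ therefore lead to other pieces. At most $k_z$ circles remain, and each loop uses two.

(iii) Suppose that $c\in I$ is not a loop. An edge of $O$ that crosses $c$ then joins two different singularities, and it meets no other core curve. By (i), every extremal system separates these two singularities, and hence contains $c$.

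By K\"onig's theorem $\Gamma(O)$ has a matching with $|V|-\alpha(O)$ edges, where $V$ is the vertex set. A maximum independent set thus consists of all unmatched vertices and exactly one endpoint of each matching edge. The chosen endpoint can vary only if the endpoint that lies in $I$ is a loop. This proves (iii).
\end{proof}

\subsection{Parity and hyperellipticity}
We recall the classification of components from \cite{KZ}. Marked points do not affect it. The strata $\cH(2g-2)$ and $\cH(g-1,g-1)$, $g\ge2$, each have one hyperelliptic component. In the second case the hyperelliptic involution exchanges the two zeros.

If all orders are even, there is a quadratic form $\Omega$ on $H_1(X;\Z/2)$ with $\Omega(\gamma)=\ind(\gamma)+1$ for smooth simple closed curves $\gamma$ avoiding $\Sigma$. Here $\ind$ is the winding number of the tangent vector. The \emph{parity} of $X$ is $\varphi(X)=\sum_i\Omega(\gamma_i)\Omega(\gamma_i')\in\Z/2$, computed in any symplectic basis $(\gamma_i,\gamma'_i)$.

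Two surfaces of the same stratum that are not in a hyperelliptic component lie in the same component, unless all orders are even and their parities differ. The strata of genus two are connected and hyperelliptic. Tori and surfaces in $\cH(2)$ are odd. In $\cH(4)$ and $\cH(2,2)$ the even surfaces form exactly the hyperelliptic component.

Suppose that $X'$ and $X''$ contain closed regular geodesics $c'$ and $c''$ with the same holonomy. Cutting along both and regluing crosswise gives a translation surface $X'\#X''$ of genus $g'+g''-1$. Its singularities are those of $X'$ and $X''$.

\begin{Lem}\label{lem:parity}
If all orders are even, then $\varphi(X'\#X'')=\varphi(X')+\varphi(X'')+1$.
\end{Lem}

\begin{proof}
Choose symplectic bases of simple closed curves containing pairs $(c',\gamma')$ and $(c'',\gamma'')$, with the other curves disjoint from these pairs. We may assume that $\gamma'$ and $\gamma''$ join up in the sum to a smooth curve $\gamma$. Then $\ind\gamma=\ind\gamma'+\ind\gamma''$. Replacing the two pairs by $(c',\gamma)$ gives a symplectic basis of the sum. Finally, $\Omega(c')=\Omega(c'')=1$ and $\Omega(\gamma)=\Omega(\gamma')+\Omega(\gamma'')+1$.
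\end{proof}

\begin{Lem}\label{lem:hyp}
Let $O$ be an origami of hyperelliptic type, with involution $\iota$. If a cylinder $c$ is crossed by an edge that joins a zero to itself, then $\iota(c)=c$.
\end{Lem}

\begin{proof}
Both boundaries of $c$ contain a zero. So $c$ and $\iota(c)$ are parallel maximal cylinders, and they are equal or have disjoint interiors. The edge is a closed curve that meets the core of $c$ once. Since $\iota$ acts as $-1$ on homology, it also meets the core of $\iota(c)$.
\end{proof}

\subsection{The logarithmic exponent}

\begin{Prop}\label{prop:nu}
Every component $\cH$ contains an extremal origami. The maximum of $D(O)$ over the extremal origamis $O\in\cH$ is the number $\nu$ in \eqref{eq:exponents}.
\end{Prop}

\begin{proof}[Proof of the upper bound]
Let $I$ be an extremal system of $O\in\cH$. By Lemma \ref{lem:systems}(iii), it is enough to show that $I$ has at most $\nu$ loops. If $s=1$ then $|I|=g$. If $s\ge2$, Lemma \ref{lem:systems}(ii) gives the bound $\sum_i\lfloor k_i/2\rfloor$, and shows that there are no loops at marked points. Two cases remain.

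Let $\cH$ have type $\cH^{\rm hyp}(g-1,g-1)$. All the vertices of a loop at $z$ equal $z$. By Lemma \ref{lem:hyp}, such a loop would be invariant under $\iota$, whereas $\iota(z)\ne z$. So there are no loops.

Let $\cH$ have type $\cH^{\rm even}(2,\dots,2)$. Each of the $g-1$ zeros carries at most one loop. Suppose that $g-2$ of them do. For each such zero $z$, regluing $Y_z$ along its loop gives a torus $Y'_z$ with two holes. Its two boundary geodesics have opposite holonomy, so gluing them together gives a surface $X''\in\cH(2)$. Neither of them separates $O$, so the complement of $Y'_z$ is connected, and it closes up in the same way to a surface $X'$. Thus $O=X'\#X''$, and $\varphi(O)=\varphi(X')$ by Lemma \ref{lem:parity}. The other subsurfaces $Y'_{z'}$ persist in $X'$. After removing all $g-2$ of them we reach a surface of type $\cH(2)$, which is odd. This contradicts the assumption that $O$ is even, so there are at most $g-3$ loops.
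\end{proof}

\begin{proof}[Proof of existence and of the lower bound]
A \emph{chain of length $\ell$} is a sequence $I_0,\dots,I_\ell$ of extremal systems such that $I_0$ is the set of all rows, and the sets of rows in the $I_j$ decrease strictly. Their indicator vectors are affinely independent, so $D(O)\ge\ell$. Call the chain \emph{based} if some row consisting of one square belongs to every $I_j$. We construct chains by two operations.

\smallskip
\emph{Adding a handle.} Let $O$ have a chain of length $\ell$, and let $e$ be a horizontal edge at $z\in\Sigma$. It meets no core of a row, so both its ends are $z$, by Lemma \ref{lem:systems}(i). Take a torus made of two squares side by side, slit it along one horizontal edge, and glue it crosswise into $O$ slit along $e$. This inserts an angle $2\pi$ at each end of $e$. So $k_z$ grows by $2$ and $g$ grows by $1$. There is a new row $A$ of two squares, and a new column $B$ of one square, which meets only $A$. The other square of $A$ lies in the column through $e$. Then
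\[
I_0\cup\{A\},\quad I_0\cup\{B\},\quad I_1\cup\{B\},\quad\dots,\quad I_\ell\cup\{B\}
\]
is a chain of length $\ell+1$. It is based if the original chain was.

\smallskip
\emph{Taking a sum.} Let $O'$ and $O''$ have based chains of lengths $\ell'$ and $\ell''$. Form $O'\#O''$ along the cores of the two base rows, matching their vertical edges. This is an origami. The base rows are replaced by two new rows of one square each, and the two columns through them merge. Neither column occurs in the chains. So the union of a member of one chain and a member of the other gives a system in the sum. It has $(g'+s'-1)+(g''+s''-1)$ elements, and is thus extremal. Running through the first chain and then the second, we get a based chain of length $\ell'+\ell''$.

\smallskip
\emph{Staircases.} Let $S_n$ be the origami with rows $\{1\},\{2,3\},\{4,5\},\dots$ and columns $\{1,2\},\{3,4\},\dots$ on the squares $1,\dots,n$. Rotating each square by $\pi$ about its centre defines an involution. A count of vertices and fixed points shows that $S_{2h-1}\in\cH^{\rm hyp}(2h-2)$ and $S_{2h}\in\cH^{\rm hyp}(h-1,h-1)$ for $h\ge2$. The origami $S_{2h}$ has $h+1$ rows, so it has a based chain of length $0$. The torus $S_1$ has a based chain of length $0$ and a chain of length $1$.

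\smallskip
\emph{One singularity.} Start from $S_1$, with row $A_0$ and column $B_0$. For $j=1,\dots,h-1$, add a handle $(A_j,B_j)$ at an edge crossing $B_{p(j)}$, where $p(j)<j$. The result lies in $\cH(2h-2)$. It has a chain of length $h$ and a based chain of length $h-1$. We claim that every component of $\cH(2h-2)$ is reached in this way.

Regard $p$ as the parent map of a tree with root $0$, and let $E_j$ consist of $j$ and its descendants. The cores of the $A_j$ and the sums $\sum_{l\in E_j}B_l$ of cores form a symplectic basis modulo $2$. The cores of the $B_l$ are disjoint closed geodesics, so the parity is $\sum_j|E_j|$ modulo $2$.

If the origami lies in the hyperelliptic component, then by Lemma \ref{lem:hyp} the involution preserves every cylinder. It then preserves every square, since a row and a column share at most one. A half-turn of a cylinder preserves at most two of its squares, so in this case $B_0$ has at most two squares.

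Now consider three choices of $p$.
\begin{itemize}
\item If $p(j)=j-1$ for all $j$, we get $S_{2h-1}$.
\item If $p(j)=0$ for all $j$, the parity is $2h-1$, which is odd, and $B_0$ has $h$ squares. For $h\ge3$ this gives the odd non-hyperelliptic component.
\item If $p(h-1)=1$ and $p(j)=0$ otherwise, the parity is $2h$, which is even, and $B_0$ has $h-1$ squares. For $h\ge4$ this gives the even non-hyperelliptic component.
\end{itemize}
This proves the claim, and with it the case $s=1$.

\smallskip
\emph{Several singularities.} A sum with $S_1$ adds a marked point. It changes neither the type nor the length of a based chain. So it suffices to find, for each type, an origami with a based chain of the length that \eqref{eq:exponents} prescribes when $s\ge2$.

For genus one, and for types with a single zero, this has just been done. For $\cH^{\rm hyp}(g-1,g-1)$ take $S_{2g}$. For $\cH^{\rm even}(2,\dots,2)$ take the sum of $S_6$ and $g-3$ copies of $S_3$. Since $S_6\in\cH^{\rm hyp}(2,2)$ is even, the sum is even by Lemma \ref{lem:parity}. It has a based chain of length $g-3$.

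In the remaining cases, group the odd orders into pairs. For a pair $(k,k')$, add $\lfloor k/2\rfloor$ and $\lfloor k'/2\rfloor$ handles at the two zeros of $S_4$. For an even order $k>0$, take one of the origamis in $\cH(k)$ constructed above. The sum of all these pieces has the required orders and a based chain of length $\sum_i\lfloor k_i/2\rfloor$. If the orders are $(g-1,g-1)$ with $g\ge3$, this length is positive, so by the upper bound the sum is not in the hyperelliptic component. If all orders are even, we obtain odd parity by taking all pieces odd. If even parity is required, then some order is at least $4$, and we take that piece even and the others odd.
\end{proof}

\section{Measure estimates near the critical locus}\label{sec:measure}

\subsection{A volume attached to a bipartite graph}

\begin{Lem}\label{lem:graph}
Let $\Gamma$ be a finite bipartite graph with vertex set $V$, and put
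\[
W_\Gamma(r):=\vol\{q\in[0,1]^V:\ q_cq_{c'}\le r\text{ for every edge }cc'\}.
\]
Then $W_\Gamma(r)\asymp_\Gamma r^{|V|-\alpha(\Gamma)}\log^{D(\Gamma)}(1/r)$ as $r\to0^+$.
\end{Lem}

\begin{proof}
Write $\alpha=\alpha(\Gamma)$, $D=D(\Gamma)$ and $L=\log(1/r)$. The substitution $q_c=r^{1-x_c}$ gives
\[
W_\Gamma(r)=(rL)^{|V|}\int_\Pi e^{L\sum_cx_c}\,dx,
\]
where $\Pi\subset\R^V$ is defined by $x_c\le1$ for all vertices and $x_c+x_{c'}\le1$ for all edges. Replacing a negative coordinate by $0$ keeps a point in $\Pi$. Since $\Gamma$ is bipartite, $\Pi\cap[0,1]^V$ is the convex hull of the independent sets. So the maximum of $\sum_cx_c$ on $\Pi$ is $\alpha$, and it is attained on a compact face $\Phi$ of dimension $D$.

Let $\Pi_v:=\{x\in\Pi:\sum_cx_c\ge\alpha-v\}$. For $0<v\le1$ this polytope lies within $O(v)$ of $\Phi$ and contains $(1-v)\Phi+v\Pi_1$. Hence $\vol\Pi_v\asymp v^{|V|-D}$. For $v\ge1$ we have $\vol\Pi_v\ll v^{|V|}$. Therefore
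\[
\int_\Pi e^{L\sum_cx_c}\,dx=e^{L\alpha}\int_0^\infty Le^{-Lv}\vol\Pi_v\,dv\asymp r^{-\alpha}L^{D-|V|}.\qedhere
\]
\end{proof}

\subsection{Coordinates}
Let $X_0\in K_0$, and let $O$ be an origami as in Proposition \ref{prop:locus}. Twisting along a core curve amounts to shearing its cylinder. So $X_0$ is glued from $m$ parallelograms in the pattern of $O$, and nearby surfaces of any area are glued from convex quadrilaterals in the same pattern. Write the holonomy of an edge $e$ as
\[
(1+p_e,\ q_e)\quad\text{if $e$ is horizontal in $O$},\qquad (q_e,\ 1+p_e)\quad\text{if $e$ is vertical in $O$}.
\]
At $X_0$ we have $p_e=0$ and $|q_e|\le\frac12$. Label the bottom, right, top and left sides of a quadrilateral by $1,2,3,4$. It closes up if and only if
\begin{equation}\label{eq:closing}
q_2-q_4=p_3-p_1,\qquad q_1-q_3=p_4-p_2 .
\end{equation}
The solutions $(p,q)$ of these equations are period coordinates, and they form a space of dimension $2d$. The solutions with $p=0$ are those for which $q_e$ depends only on the cylinder crossed by $e$.

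Let $V$ be the set of cylinders. For each $c\in V$ fix an edge $e$ crossing $c$, and put $q_c:=q_e$. Then $\big(p,(q_c)_{c\in V}\big)$ are linear coordinates, in which $p$ ranges over a space of dimension $2d-|V|$. Moreover,
\begin{equation}\label{eq:qe}
q_e=q_c+O\big(\max_{e'}|p_{e'}|\big)\qquad\text{whenever $e$ crosses }c .
\end{equation}

Let $\vol$ denote Lebesgue measure in period coordinates. For $E\subset\cH$, the measure $\mu(E)$ is proportional to the volume of the cone $\{vX:X\in E,\ 0<v\le1\}$. So for fixed $C>0$ and small $r$,
\begin{equation}\label{eq:cone}
\vol\{vX:\ X\in E,\ |v-1|\le Cr\}\asymp_C r\,\mu(E).
\end{equation}

\begin{Lem}\label{lem:local}
There is a neighbourhood $U$ of $X_0$ such that, for small $r$, every $X\in U\cap K_r$ satisfies
\begin{enumerate}
\item[(i)] $|p_e|\ll r$ for every edge $e$;
\item[(ii)] $|q_1q_2|\ll r$ for every quadrilateral.
\end{enumerate}
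\end{Lem}

\begin{proof}
Fix a small $\eta\le\frac1{16}$, depending on the injectivity radius of $X_0$. Choose $U$ so that $|p_e|\le\eta$ and $|q_e|\le\frac34$ on $U$. Put $\rho=e^{-r}$, so that $\rho\le\sys(X)$.

(i) By symmetry we may take $e$ horizontal. It is a saddle connection, so $1+p_e\ge\rho$, and hence $p_e\ge-r$. For the upper bound, develop $e$ as the segment from $(0,0)$ to $(1+p_e,q_e)$. Consider the small rectangle
\[
R=\big(\tfrac\rho2,\ 1+p_e-\tfrac\rho2\big)\times\big(\tfrac{q_e}2-\eta,\ \tfrac{q_e}2+\eta\big)
\]
around its midpoint, which embeds in $X$. Since $|q_e|/2+\eta<\rho/2$, the vertical sides of $R$ lie on sides of the tiles $Q_z(\rho)$ at the two ends of $e$. These vertical sides therefore meet no tile.

Every point of a tile lies on a horizontal segment of length $\rho/2$ inside that tile, and $R$ is narrower than this. So $R$ meets no tile. Now \eqref{eq:uncovered} gives $2\eta(1+p_e-\rho)\le m(1-\rho^2)$, and thus $p_e\le O(r)$.

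(ii) By (i) and \eqref{eq:closing}, the diagonals of a quadrilateral have holonomies
\begin{equation}\label{eq:diag}
(1+q_2,\ 1+q_1)+O(r)\qquad\text{and}\qquad(1-q_2,\ q_1-1)+O(r),
\end{equation}
and its area is $1-q_1q_2+O(r)$. Both diagonals have length at least $\rho$. So $\max\{q_1,q_2\}\ge-O(r)$ and $\min\{q_1,q_2\}\le O(r)$, which gives the one-sided bound $q_1q_2\le O(r)$. The total area is $m$, so the $m$ products $q_1q_2$ have sum $O(r)$. Hence each of them is $O(r)$.
\end{proof}

Finitely many of these neighbourhoods cover $K_0$. By compactness they cover $K_r$ for small $r$. In any quadrilateral one of $|q_1|,|q_2|$ is $O(\sqrt r)$, and we obtain the following.

\begin{Cor}\label{cor:axis}
There is $C_0>0$ such that, for small $r$, every $X\in K_r$ has a saddle connection whose holonomy $(x,y)$ satisfies
\[
\max\{|x|,|y|\}\le1+C_0r,\qquad\min\{|x|,|y|\}\le C_0\sqrt r .
\]
\end{Cor}

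\subsection{Proof of Theorem \ref{thm:measure}}
We will show that
\begin{equation}\label{eq:sumO}
\mu(K_r)\asymp\sum_{O}r^{2d-1-\alpha(O)}\log^{D(O)}(1/r),
\end{equation}
where $O$ runs over the origamis in $\cH$. By Lemma \ref{lem:systems}(i) and Proposition \ref{prop:nu}, the largest term is $r^{d+g-1}\log^\nu(1/r)$, as required.

\smallskip
\emph{Upper bound.} Let $U$ and $O$ be as in Lemma \ref{lem:local}. Take $X\in U\cap K_r$ and $|v-1|\le r$. By that lemma and \eqref{eq:qe}, the coordinates of $vX$ satisfy $p=O(r)$ and $|q_c|\le1$, and $|q_cq_{c'}|\le Cr$ for every edge $cc'$ of $\Gamma(O)$. Hence, by \eqref{eq:cone} and Lemma \ref{lem:graph},
\[
r\,\mu(U\cap K_r)\ll r^{2d-|V|}\,W_{\Gamma(O)}(Cr)\ll r^{2d-\alpha(O)}\log^{D(O)}(1/r).
\]
Summing over a finite cover gives the upper bound in \eqref{eq:sumO}.

\smallskip
\emph{Lower bound.} Take $X_0=O$ and a small constant $\eta>0$. Let $Z_r$ be the set of surfaces whose coordinates satisfy
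\begin{gather*}
\max_e|p_e|\le\eta r,\qquad 0\le q_c\le\eta\ \text{ for rows }c,\qquad-\eta\le q_c\le0\ \text{ for columns }c,\\
|q_cq_{c'}|\le\eta^2r\ \text{ for every edge $cc'$ of }\Gamma(O).
\end{gather*}
The chart has bounded multiplicity, so $\vol Z_r\asymp_\eta r^{2d-|V|}W_{\Gamma(O)}(r)$.

Let $X\in Z_r$. In the rest of this paragraph the implied constants do not depend on $\eta$. The area of $X$ is $m+O(\eta r)$. Each quadrilateral has $q_2\ge-O(\eta r)$ and $q_1\le O(\eta r)$. So by \eqref{eq:diag}, with $\eta r$ in place of $r$, all edges and diagonals have length at least $1-O(\eta r)$.

Every other saddle connection is longer than $1$. Indeed, if $\eta$ is small, there is a piecewise affine homeomorphism $X\to O$ that takes quadrilaterals to squares and is $\frac32$-Lipschitz. By (G), the image of a saddle connection $\gamma$ of length at most $1$ is homotopic to a geodesic of length less than $2$. Saddle connections of $O$ have integer holonomy, so this geodesic is a single edge or diagonal. By the uniqueness in (G), $\gamma$ is the corresponding edge or diagonal of $X$.

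So if $\eta$ is small enough, then $X=vX'$ with $X'\in K_r$ and $|v-1|\le r$. Now \eqref{eq:cone} and Lemma \ref{lem:graph} give the lower bound in \eqref{eq:sumO}.\qed

\section{Effective equidistribution of suspensions}\label{sec:equi}

Veech's construction \cite{Ve82} (see also \cite{Yo}) produces a translation surface $X(\lambda,\tau)$ from a vector $\lambda\in\R_{>0}^d$ and a vector $\tau$ in a nonempty open convex cone that depends on $\pi$. The pairs $(\lambda,\tau)$ are period coordinates, and $a_tX(\lambda,\tau)=X(e^t\lambda,e^{-t}\tau)$. Let
\[
\cY:=\Big\{(\lambda,\tau):\ \sum_i\lambda_i=1,\ \operatorname{area}X(\lambda,\tau)=m\Big\}.
\]
We regard the points of $\cY$ as surfaces in $\cH$. The map $\R\times\cY\to\cH$, $(t,X)\mapsto a_tX$, is a local diffeomorphism away from the orbifold points, which form a closed invariant null set. It pulls $\mu$ back to the product of $dt$ and a smooth positive measure on $\cY$.

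Call a probability measure $\omega$ on $\cY$ \emph{admissible} if it has a smooth density with compact support, and if the above map is an embedding near $[-w_0,w_0]\times\operatorname{supp}\omega$ for some $w_0>0$. The projection of $\cY$ to the simplex of length vectors is a surjective submersion. So a property of $\lambda$ that holds $\omega$-almost everywhere for every admissible $\omega$ holds for almost every $\lambda$.

For a function $h$ on $\cH$ put
\[
\|h\|_{\rm Lip}:=\sup_X|h(X)|+\sup_{X,\ M\in\SL_2(\R)\smallsetminus\{\mathrm{Id}\}}\frac{|h(MX)-h(X)|}{\|M-\mathrm{Id}\|}.
\]
By \cite[Corollary 1.1]{AGY}, in which marked points are allowed, the action of $\SL_2(\R)$ on the functions of mean zero in $L^2(\mu)$ has a spectral gap. Ratner's decay estimates for vectors that are H\"older along rotations \cite{Ra} then give $c_0\in(0,1)$ such that
\begin{equation}\label{eq:mixing}
\Big|\int h(MX)h(X)\,d\mu(X)\Big|\ll\|M\|^{-c_0}\|h\|_{\rm Lip}^2\qquad\text{whenever }\mu(h)=0 .
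\end{equation}
The next proof combines Margulis's thickening argument with averaging along horocycles, as is done on homogeneous spaces in \cite{KSW,BEG}.

\begin{Prop}\label{prop:equi}
Let $c:=c_0/6$, and let $\omega$ be admissible. For $0\le t_1\le t_2$ and continuous functions $h_1,h_2$ of finite norm,
\[
\Big|\int h_1(a_{t_1}X)h_2(a_{t_2}X)\,d\omega-\mu(h_2)\int h_1(a_{t_1}X)\,d\omega\Big|\ll_\omega e^{-c(t_2-t_1)}\|h_1\|_{\rm Lip}\|h_2\|_{\rm Lip}.
\]
In particular, for $t\ge0$,
\begin{equation}\label{eq:single}
\int h(a_tX)\,d\omega=\mu(h)+O_\omega\big(e^{-ct}\|h\|_{\rm Lip}\big).
\end{equation}
\end{Prop}

\begin{proof}
We may assume that $\mu(h_2)=0$ and that both norms are at most $1$. Fix a smooth probability density $\chi$ supported in $(-1,1)$. For $0<w\le w_0$, let $\phi_w$ be the density with respect to $\mu$ of the image of $w^{-1}\chi(t/w)\,dt\times\omega$ in $\cH$. Then $\|\phi_w\|_{\rm Lip}\ll_\omega w^{-2}$. Put $\Psi(X):=\phi_w(X)h_1(a_{t_1}X)$. The integral to be estimated equals
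\[
\int\Psi(X)h_2(a_{t_2}X)\,d\mu+O(w).
\]

Since $a_tu_x=u_{e^{2t}x}a_t$, we have $|\Psi(u_xX)-\Psi(X)|\ll w^{-2}e^{2t_1}|x|$. Replace $X$ by $u_xX$ in the last integral and average over $0\le x\le e^{-t_1-t_2}$. With $L=e^{t_2-t_1}$, this gives
\[
\int\Psi(X)h_2(a_{t_2}X)\,d\mu=\int\Psi(X)\bar h(a_{t_2}X)\,d\mu+O(w^{-2}L^{-1}),
\]
where $\bar h(X):=\frac1L\int_0^Lh_2(u_xX)\,dx$. By \eqref{eq:mixing}, $\|\bar h\|_{L^2}^2\ll L^{-c_0}$. The total is therefore $O(w+w^{-2}L^{-c_0/2})$, and we take $w=w_0L^{-c_0/6}$. For \eqref{eq:single}, take $h_1=1$ and $t_1=0$.
\end{proof}

\section{Proof of the zero-one law}\label{sec:proof}

\subsection{Reduction to dynamics}
Let $X=X(\lambda,\tau)\in\cY$, and suppose that $T=T_{\pi,\lambda}$ satisfies Keane's condition. The interval $(0,1)$ is a horizontal segment in $X$, and $T$ is the first return map of the upward vertical flow. The return time is constant on each exchanged interval, and its integral is $m$. The points that flow into $\Sigma$ before returning are $\beta_1,\dots,\beta_m$, one on each incoming vertical separatrix. There are no vertical saddle connections.

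Let $y_{j,k}$ be the time at which $T^{-k}\beta_j$ flows into $\Sigma$. It increases with $k$, and $y_{j,k}-y_{j,0}$ is a Birkhoff sum of the return time along the backward orbit of $\beta_j$.

We use Zorich's deviation theorem \cite{Zo} (see also \cite{Yo}) in the following form. For each irreducible permutation there is $\theta_0<1$ such that, for almost every length vector, the number of visits of any orbit to an exchanged interval $J$ in its first $k$ steps is $k|J|+O(k^{\theta_0})$. Applied to $T^{-1}$, it shows that for almost every $\lambda$
\begin{equation}\label{eq:zorich}
y_{j,k}=mk+O_X(k^{\theta_0}),\qquad k\ge1 .
\end{equation}
We may assume $\theta_0>0$. Fix $\theta\in(\theta_0,1)$. Let $\xi_X(Y)$ be the least value of $|x|$ over the saddle connections of $X$ with holonomy $(x,y)$ and $|y|\le Y$. The next lemma is a quantitative form of the familiar relation between $\e_n$ and saddle connections; compare \cite{HMU}.

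\begin{Lem}\label{lem:gaps}
If \eqref{eq:zorich} holds, then for all large $n$
\[
\xi_X(mn+n^\theta)\le\e_n(T)\le\xi_X(mn-n^\theta).
\]
\end{Lem}

\begin{proof}
Let $\e'_n$ be the least distance between two points of $P_n$. Since $\pi$ is irreducible, $T^{-1}$ maps a short interval at either end of $[0,1)$ isometrically onto an interval with some $\beta_j$ as an endpoint. Hence $\e'_{n+1}\le\e_n\le\e'_n$ for large $n$.

Choose $w>0$ so small that, on each side of each vertical segment from $\beta_j$ to $\Sigma$, there is an immersed rectangle of width $w$ whose base lies in $(0,1)$ and which meets $\Sigma$ only at the top of that segment. We call these rectangles \emph{strips}.

Take two consecutive points of $P_n$ at distance $\e'_n<w$. Let them reach $\Sigma$ at times $y\le y'$, and let $T^{-k}\beta_j$ be the one that does so at time $y'$. The open interval between them makes $k$ returns without meeting $\Sigma$, and then follows a strip at $\beta_j$. So it sweeps out a rectangle of height $y'$ that is free of singularities, and there is a singularity on each of its vertical sides. The segment joining these two is a saddle connection. Thus $\xi_X(y')\le\e'_n$. Applying this with $n+1$ in place of $n$ and using \eqref{eq:zorich} gives the first inequality.

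For the second, put $Y=mn-n^\theta$, and let $\gamma$ be a saddle connection that attains $\xi_X(Y)$. Orient it upwards, from $z$ to $z'$, with holonomy $(x,y)$. The first inequality shows that $\xi_X(Y)\to0$. So for large $n$ we have $0<|x|<w$ and $0<y\le Y$.

Consider the right triangle with hypotenuse $\gamma$ whose vertical side descends from $z'$. It is immersed in $X$ and meets $\Sigma$ only at the ends of $\gamma$. Otherwise there would be a saddle connection from $z'$ of height at most $y$ and width less than $|x|$. The horizontal side of the triangle starts at $z$, so it runs along the top of a strip, say one at $\beta_i$.

Now continue the vertical side downwards through this strip. It meets $(0,1)$ in a point $T^{-k}\beta_j$ at distance $|x|$ from $\beta_i$, and $y_{j,k}=y+y_{i,0}$. By \eqref{eq:zorich} this is less than $y_{j,n}$ for large $n$. So $k<n$, and $\e'_n\le|x|$.
\end{proof}

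For the rest of the paper, put $t_n:=\log(mn)$, and fix
\begin{equation}\label{eq:eta}
0<\eta<\min\Big\{1-\theta,\ \frac c{\kappa+2}\Big\}.
\end{equation}

\begin{Prop}\label{prop:dani}
For almost every $\lambda$, every $X=X(\lambda,\tau)\in\cY$, all large $n$ and all $\delta\in[n^{-\eta},\frac12]$:
\begin{enumerate}
\item[(i)] if $mn\,\e_n(T)\ge1-\delta$, then $a_{t_n}X\in K_{2\delta}$;
\item[(ii)] if $a_{t_n+\delta/2}X\in K_{\delta/4}$, then $mn\,\e_n(T)\ge1-\delta$.
\end{enumerate}
\end{Prop}

\begin{proof}
For large $n$ we have $n^\theta<mn\delta/4$. In case (i), Lemma \ref{lem:gaps} shows that $X$ has no saddle connection with $|x|<(1-\delta)/(mn)$ and $|y|<(1-\delta)mn$. So $\sys(a_{t_n}X)\ge1-\delta\ge e^{-2\delta}$. In case (ii), $X$ has no saddle connection with $|x|<e^{-3\delta/4}/(mn)$ and $|y|<e^{\delta/4}mn$. So $\xi_X(mn+n^\theta)\ge(1-\delta)/(mn)$, and Lemma \ref{lem:gaps} applies again.
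\end{proof}

\subsection{A disjointness statement}

\begin{Prop}\label{prop:disjoint}
There are $C_1\ge1$ and $r_*\in(0,1)$ with the following property. Let $0<r_1,r_2,r_3\le r\le r_*$, and let $\sigma_1<\sigma_2<\sigma_3$ satisfy
\[
C_1\max\{r_i,r_{i+1}\}\le\sigma_{i+1}-\sigma_i\le\tfrac14\log(1/r),\qquad i=1,2 .
\]
Then $a_{-\sigma_1}K_{r_1}\cap a_{-\sigma_2}K_{r_2}\cap a_{-\sigma_3}K_{r_3}=\emptyset$.
\end{Prop}

\begin{proof}
Put $C_1=C_0+2$. Suppose that $a_{\sigma_2}X\in K_{r_2}$, and let $(x,y)$ be the holonomy vector on this surface given by Corollary \ref{cor:axis}. Assume first that $|x|\le C_0\sqrt{r_2}$, and put $t=\sigma_3-\sigma_2$. If $r_*$ is small, then
\[
e^t|x|\le C_0r^{1/4}<e^{-r_3},\qquad e^{-t}|y|\le e^{C_0r_2-t}<e^{-r_3}.
\]
So $a_{\sigma_3}X\notin K_{r_3}$. If instead $|y|\le C_0\sqrt{r_2}$, the same argument in backward time gives $a_{\sigma_1}X\notin K_{r_1}$.
\end{proof}

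\subsection{Test functions and a covering lemma}
Put $f(\delta):=\delta^\kappa\log^\nu(2/\delta)$ for $0<\delta\le1$, and $f(0):=0$. We have $\kappa\ge1$, and $f(\delta)\ll_Cf(\delta')$ whenever $\delta\le C\delta'$. Define
\[
h_r:=\max\{0,\min\{1,\,2-\Delta/r\}\}.
\]
Then $\mathbf 1_{K_r}\le h_r\le\mathbf 1_{K_{2r}}$, and $\|h_r\|_{\rm Lip}\ll1/r$ by \eqref{eq:lip}. Theorem \ref{thm:measure} gives $\mu(h_r)\asymp rf(r)$ for small $r$.

Fix an admissible $\omega$, on which constants may now depend. By \eqref{eq:single} and \eqref{eq:eta},
\begin{equation}\label{eq:bj}
\int h_r(a_tX)\,d\omega\asymp rf(r)\qquad\text{if $r$ is small, $r\gg e^{-\eta t}$ and $t$ is large.}
\end{equation}

We choose the times at which to test the orbit by Vitali's covering lemma. Suppose that numbers $\delta_n\in(0,1]$ are given for $n$ in some subset of $\N$, and put $J_n=[t_n,t_n+\delta_n]$. There is a set $\cN$ of indices whose intervals are pairwise disjoint, such that every $J_n$ meets some $J_{n^*}$ with $n^*\in\cN$ and $\delta_{n^*}\ge\delta_n/2$. Thus
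\begin{equation}\label{eq:vitali}
\delta_n\le2\delta_{n^*},\qquad|t_n-t_{n^*}|\le2\delta_{n^*}.
\end{equation}

\subsection{Convergence case}
Assume that $\sum_nf(F_\psi(n))/n<\infty$. Put $\delta_n:=\max\{F_\psi(n),n^{-\eta}\}$, so that $\sum_nf(\delta_n)/n<\infty$.

If $n\le n'\le(1+\delta_n/2)n$, then $\delta_{n'}\ge\delta_n/2$. This is clear when $\delta_n=n^{-\eta}$. When $\delta_n=F_\psi(n)$, it holds because the monotonicity of $\psi$ gives
\[
mn'\psi(n')\le(1+\delta_n/2)(1-\delta_n)\le1-\delta_n/2 .
\]
There are at least $n\delta_n/2$ such integers $n'$, and $t_{n'}\in J_n$ for each of them. Hence
\[
\delta_nf(\delta_n)\ll\sum_{n':\ t_{n'}\in J_n}\frac{f(\delta_{n'})}{n'} .
\]
It follows that $\delta_n\to0$ and that $\sum_{n\in\cN}\delta_nf(\delta_n)<\infty$. By \eqref{eq:bj} and the Borel--Cantelli lemma, for $\omega$-almost every $X$ only finitely many $n\in\cN$ satisfy $a_{t_n}X\in K_{6\delta_n}$.

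Now suppose that $\e_n(T)\ge\psi(n)$ with $n$ large. Then $mn\,\e_n(T)\ge1-\delta_n$, so $a_{t_n}X\in K_{2\delta_n}$ by Proposition \ref{prop:dani}(i). By \eqref{eq:lip} and \eqref{eq:vitali}, $a_{t_{n^*}}X\in K_{6\delta_{n^*}}$. Since $n^*\to\infty$ with $n$, this almost surely happens for only finitely many $n$. As $\omega$ was arbitrary, $\Leb(\DI_\pi(\psi))=1$.

\subsection{Divergence case}
Assume that $\sum_nf(F_\psi(n))/n=\infty$, and fix a small constant $\delta_0>0$. We keep only those $n$ for which $\delta_n:=\min\{F_\psi(n),\delta_0\}$ is at least $n^{-\eta}$. The sum of $f(\delta_n)/n$ over these $n$ still diverges. By \eqref{eq:vitali} and $\delta_{n^*}\ge1/n^*$, the indices $n$ with a given $n^*$ contribute $O(\delta_{n^*}f(\delta_{n^*}))$ to it. Therefore
\[
\sum_{n\in\cN}\delta_nf(\delta_n)=\infty .
\]

For $j\in\cN$ put
\[
\sigma_j:=t_j+\frac{\delta_j}2,\qquad r_j:=\frac{\delta_j}{8C_1},\qquad H_j(X):=h_{r_j}(a_{\sigma_j}X),\qquad b_j:=\int H_j\,d\omega .
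\]
After discarding finitely many indices, \eqref{eq:bj} gives $b_j\asymp r_jf(r_j)$. So $\sum_jb_j=\infty$. The $\sigma_j$ are the midpoints of the disjoint intervals $J_j$, and hence
\begin{equation}\label{eq:separated}
|\sigma_i-\sigma_j|\ge2C_1\max\{r_i,r_j\}\qquad(i\ne j).
\end{equation}
In particular, an interval of length $L\ge1$ contains $O(L/\rho)$ of the times $\sigma_j$ with $r_j\ge\rho$.

Put $b_{i,j}:=\int H_iH_j\,d\omega-b_ib_j$. We claim that, for every finite set $\mathcal F\subset\cN$,
\begin{equation}\label{eq:variance}
\sum_{i,j\in\mathcal F}b_{i,j}\ll\sum_{j\in\mathcal F}b_j .
\end{equation}
Since $b_{j,j}\le b_j$, it suffices to bound from above the sum over the pairs $i\ne j$ with $r_j\le r_i$. Put $A:=(\kappa+4)/c$. We divide these pairs into three classes.

\subsubsection{Distant times}
Suppose that $|\sigma_i-\sigma_j|>A\log(1/r_j)$. Proposition \ref{prop:equi}, including \eqref{eq:single}, gives $|b_{i,j}|\ll r_j^{-2}e^{-c|\sigma_i-\sigma_j|}$. For fixed $j$, each unit interval contains $O(1/r_j)$ of the relevant times $\sigma_i$. So the sum over $i$ is
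\[
O(r_j^{cA-3})=O(r_j^{\kappa+1})=O(b_j).
\]

\subsubsection{Nearby times and comparable radii}
Suppose that $|\sigma_i-\sigma_j|\le A\log(1/r_j)$ and $r_i\le r_j^{1/3}$. Fix $j$ and $X$, and put $r=2r_j^{1/3}$. If $\delta_0$ is small, then $r\le r_*$ and $\log(1/r)\gg\log(1/r_j)$.

If $H_i(X)\ne0$, then $a_{\sigma_i}X\in K_{2r_i}$. By \eqref{eq:separated} and Proposition \ref{prop:disjoint}, an interval of length $\frac14\log(1/r)$ contains at most two times $\sigma_i$ of this class with $H_i(X)\ne0$. A bounded number of such intervals covers the whole range of times. Hence $\sum_iH_i(X)=O(1)$, and
\[
\sum_ib_{i,j}\le\int H_j\sum_iH_i\,d\omega\ll b_j .
\]

\subsubsection{Nearby times and very different radii}
Suppose that $|\sigma_i-\sigma_j|\le A\log(1/r_j)$ and $r_j<r_i^3$. As in \cite{SY}, we use that the very small targets near a given one have negligible total mass. Fix $i$, and let $\rho<r_i^3$ be a power of $2$. There are $O(\rho^{-1}\log(1/\rho))$ indices $j$ of this class with $\rho\le r_j<2\rho$. Each of them has $b_{i,j}\le b_j\ll\rho f(\rho)$. Summing over $\rho$, and using $3\kappa>\kappa+1$, we get
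\[
\sum_jb_j\ll r_i^{3\kappa}\log^{\nu+1}(1/r_i)\ll r_i^{\kappa+1}\ll b_i .
\]

\subsubsection{Conclusion}
The three bounds prove \eqref{eq:variance}. By Chebyshev's inequality,
\[
\omega\Big\{X:\ \sum_{j\in\mathcal F}H_j(X)\le\frac12\sum_{j\in\mathcal F}b_j\Big\}\ll\Big(\sum_{j\in\mathcal F}b_j\Big)^{-1}.
\]
Letting $\mathcal F$ exhaust $\cN$, we find that $\sum_jH_j=\infty$ almost everywhere. So for $\omega$-almost every $X$ there are infinitely many $n\in\cN$ with
\[
a_{t_n+\delta_n/2}X\in K_{2r_n}\subset K_{\delta_n/4}.
\]
For all large such $n$, Proposition \ref{prop:dani}(ii) gives
\[
mn\,\e_n(T)\ge1-\delta_n\ge1-F_\psi(n)=mn\,\psi(n).
\]
Hence $T$ is not $\psi$-Dirichlet. As $\omega$ was arbitrary, $\Leb(\DI_\pi(\psi))=0$. This proves Theorem \ref{thm:main}.\qed

\end{document}
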